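# Locality implies covariance: Stone–von Neumann and imprimitivity theorems for locally compact homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Huef, Kaliszewski and Raeburn proved a Stone–von Neumann theorem and an imprimitivity theorem for discrete Hecke pairs $(G,H)$. Their covariance condition consists of matrix unit relations together with a support condition. We show that the support condition alone suffices. We prove this for all locally compact groups $G$ and all closed subgroups $H$ that act on $G/H$ with compact closure. This class contains the discrete Hecke pairs, all closed normal subgroups and all compact subgroups. The resulting imprimitivity theorem holds for every maximal coaction. We also show that the matrix unit relations alone do not suffice, which answers a question of an Huef, Kaliszewski and Raeburn. As an application, Huygens' principle characterises the multiples of the Laplacian of $\mathbb R^3$ among all non-negative self-adjoint operators.

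## 1. Introduction

Let $H$ be a closed subgroup of a locally compact group $G$. Put $X=G/H$, $o=H\in X$, and $\mathrm{lt}_s\phi(x)=\phi(s^{-1}x)$. Let $M$ be the multiplication representation of $C_0(X)$ on $L^2(X)$, and let $\lambda$ be the quasi-regular representation of $G$. Representations are nondegenerate unless we say otherwise.

If $\delta$ is a coaction of $G$ on a $C^*$-algebra $B$, each representation $\theta$ of $B$ gives a *regular* pair
$$(\pi_\theta,\,1\otimes M),\qquad \pi_\theta=(\theta\otimes\lambda)\circ\delta .$$
The imprimitivity problem of [1, 2] is to recognise these pairs. By [2, Theorem 1], it contains the problem of extending unitary representations from $H$ to $G$.

### Previous results

There are solutions in two cases.

* **Normal subgroups.** The Stone–von Neumann theorem for the group $G/H$ is due to Mackey and Loomis [4]. The imprimitivity theorem for dual coactions is [2, Theorem 2].
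* **Discrete Hecke pairs.** An Huef, Kaliszewski and Raeburn [1] define covariant pairs $(\nu,V)$ of representations of $c_0(G/H)$ and of the Hecke algebra. They prove that each is a multiple of the standard pair [1, Theorem 1.6], and deduce the imprimitivity theorem for maximal coactions [1, Theorem 3.2]. Palma [3] recast the first result as an isomorphism of a Hecke crossed product with $\mathcal K(\ell^2(G/H))$, with the same notion of covariance.

By [1, Proposition 1.4], covariance in the discrete case is the conjunction of two conditions, where $\epsilon_{xH}$ is the indicator function of the point $xH$:

* **(MU)** the operators $\nu(\epsilon_{xH})V([Hx^{-1}yH])\nu(\epsilon_{yH})$ are matrix units;
* **(S)** $\nu(\epsilon_{xH})V([HbH])\nu(\epsilon_{yH})=0$ unless $x^{-1}y\in HbH$.

Whether (MU) alone implies covariance is left open in [1], after Remark 1.2.

Recent extensions of the Stone–von Neumann theorem [9] concern Hilbert modules and quantum groups rather than homogeneous spaces. Voit [10] has rigidity results of a related kind for families of scalar Markov kernels. We know of no earlier version of the theorems of [1] for non-normal subgroups with $G/H$ non-discrete.

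### New results

**Definition 1.1.** We call $(G,H)$ a *Hecke pair* if $\{\mathrm{lt}_h\phi:h\in H\}$ is relatively compact in $C_0(X)$ for every $\phi\in C_0(X)$.

If $H$ is open, this says that the $H$-orbits in $X$ are finite, which is the usual definition. The condition also holds if $H$ is normal or compact. By Arzelà–Ascoli, it holds whenever the topology of $X$ is given by a proper $G$-invariant metric.

For a Hecke pair, $X$ has an invariant Radon measure $\mu$ (see §2), written $dx$. The *Hecke algebra* $\mathcal A$ consists of the continuous $G$-invariant functions $f:X\times X\to\mathbb C$ that are properly supported, meaning that both projections $\operatorname{supp}f\to X$ are proper. Its operations and its standard representation on $L^2(X)$ are
$$(f*g)(x,z)=\int f(x,y)g(y,z)\,dy,\qquad f^*(x,y)=\overline{f(y,x)},\qquad \rho(f)\xi(x)=\int f(x,y)\xi(y)\,dy .$$
For discrete $G$ these are the objects of [1], via $f(xH,yH)=f(Hx^{-1}yH)$.

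A *representation* of $\mathcal A$ is a $*$-homomorphism $V:\mathcal A\to\mathcal B(\mathcal H)$ that is continuous for the inductive limit topology. That is, for each compact $Q\subset X$ we have $\|V(f)\|\le C_Q\|f\|_\infty$ whenever $\operatorname{supp}f(\cdot,o)\subset Q$. Continuity is automatic when $X$ is discrete.

**Definition 1.2.** Representations $\nu$ of $C_0(X)$ and $V$ of $\mathcal A$ on the same Hilbert space form a *local pair* if, for $\phi,\psi\in C_c(X)$ and $f\in\mathcal A$,
$$\phi(x)f(x,y)\psi(y)=0\ \text{ for all }x,y\quad\Longrightarrow\quad \nu(\phi)V(f)\nu(\psi)=0 .$$

For discrete $X$ this is exactly (S).

**Theorem A.** *Let $(G,H)$ be a Hecke pair. A pair $(\nu,V)$ is local if and only if it is unitarily equivalent to $(1\otimes M,1\otimes\rho)$ on $\mathcal H_0\otimes L^2(X)$ for some Hilbert space $\mathcal H_0$.*

There are no countability, unimodularity or amenability assumptions. Already for discrete groups this strengthens [1, Theorem 1.6], since it shows that (MU) is redundant.

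In §4 we define covariant representations of $(B,G/H,\delta)$ for every closed subgroup $H$. The definition agrees with the existing ones for discrete groups [7] and for dual coactions [8].

**Theorem B.** *Let $(G,H)$ be a Hecke pair and let $\delta$ be a maximal coaction of $G$ on $B$. A covariant representation $(\pi,\nu)$ of $(B,G/H,\delta)$ is equivalent to a regular one if and only if there is a representation $V$ of $\mathcal A$ in $\pi(B)'$ such that $(\nu,V)$ is local. Every such triple $(\pi,\nu,V)$ is equivalent to $(\pi_\theta,1\otimes M,1\otimes\rho)$ for a representation $\theta$ of $B$, unique up to equivalence.*

**Corollary C.** *Let $(G,H)$ be a Hecke pair, let $\alpha$ be an action of $G$ on a $C^*$-algebra $A$, and let $(\psi,T)$ be a covariant representation of $(A,H,\alpha)$. Let $\pi$ be the induced representation of $A\rtimes_\alpha G$, and let $\nu$ be the canonical representation of $C_0(G/H)$ on the induced space. The following are equivalent.*

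1. *$T$ extends to a unitary representation $\overline T$ of $G$ on the same space, with $(\psi,\overline T)$ covariant.*
2. *There is a representation $V$ of $\mathcal A$ in the commutant of $\pi$ such that $(\nu,V)$ is local.*

Corollary 4.3 gives a companion to Theorem B for all subgroups of finite covolume, such as lattices. The next theorem describes the limits of these results.

**Theorem D.**

1. *For the infinite dihedral group and a subgroup of order two, there are pairs that satisfy (MU) but are not covariant.*
2. *Let $H$ be any closed subgroup such that $G/H$ has an invariant measure, and define $\mathcal A$ and $\rho$ as above. Then $(G,H)$ is a Hecke pair if and only if $\rho$ is nondegenerate and $(M,\rho)$ is irreducible.*
3. *For general $H$, regularity of a covariant representation $(\pi,\nu)$ is not determined by $\nu$ and $\pi(B)'$.*

Part 1 answers the question in [1]. Part 2 shows that Definition 1.1 describes the largest class for which $(M,\rho)$ can be the unique irreducible local pair. Part 3 shows that no criterion of the form in Theorem B covers all closed subgroups.

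**Corollary E.** *Let $E$ be a projection-valued measure on $\mathbb R^3$, and let $\Lambda\ge0$ be a self-adjoint operator on the same Hilbert space. Suppose that*
$$E(U)\,\frac{\sin t\sqrt\Lambda}{\sqrt\Lambda}\,E(U')=0$$
*whenever $t>0$ and $U,U'$ are open sets with $|x-y|\ne t$ on $U\times U'$. Then some unitary onto $\mathcal H_0\otimes L^2(\mathbb R^3)$ carries $E$ to multiplication by indicator functions and $\Lambda$ to $1\otimes(-\Delta)$.*

This is an operator-theoretic counterpart of the theorem of Mathisson, Hadamard and Ásgeirsson on Huygens' principle (see [13]). Here $\Lambda$ is not assumed to be a differential operator, and $E$ is not assumed to be absolutely continuous or of finite multiplicity.

## 2. Reduction to a compact stabiliser

The following is the analogue of the Schlichting completion of a discrete Hecke pair (see [12]).

**Lemma 2.1.** *Let $(G,H)$ be a Hecke pair. There is a locally compact group $L$ of homeomorphisms of $X$, containing the image of $G$ as a dense subgroup, such that the stabiliser $K$ of $o$ is compact and $L/K\to X$ is a homeomorphism.*

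*Proof.* With the point-norm topology, $\operatorname{Aut}C_0(X)$ is a topological group acting continuously on $X$, and $\mathrm{lt}$ is a continuous homomorphism into it. Let $L$ and $K$ be the closures of $\mathrm{lt}(G)$ and $\mathrm{lt}(H)$. By Tychonoff's theorem, every net $(k_i)$ in $K$ has a subnet along which $k_i$ and $k_i^{-1}$ converge pointwise. The limits are mutually inverse automorphisms, so $K$ is compact.

Suppose $\mathrm{lt}_{g_i}\to l$ and $lo=go$. Since $G\to X$ is open, we may pass to a subnet and write $g_i=g_i'h_i$ with $g_i'\to g$ and $h_i\in H$. Hence $l\in \mathrm{lt}_gK$. It follows that $K$ is the stabiliser of $o$. It also follows that, for a compact identity neighbourhood $U\subset G$, the identity neighbourhood $\{l\in L:lo\in Uo\}$ equals the compact set $\mathrm{lt}(U)K$.

Finally, the continuous bijections $G/H\to L/K\to X$ compose to the identity, so both are homeomorphisms. ∎

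Left Haar measure on $L$ pushes forward to the invariant measure $\mu$. Continuous $G$-invariant kernels are $L$-invariant. Thus $\mathcal A=C_c(Z)$, where $Z=K\backslash L/K$ and functions on $Z$ are viewed as kernels through the map
$$q:X\times X\to Z,\qquad q(sK,tK)=Ks^{-1}tK .$$
The Schur test gives
$$\|\rho(f)\|^2\le \int|f(x,o)|\,dx\cdot\int|f(o,y)|\,dy. \tag{2.1}$$
Normalised non-negative kernels supported near the diagonal form an approximate identity, so $\rho$ is nondegenerate. Hence every multiple of $(M,\rho)$ is a local pair.

Put $m(f)=\int f(x,y)\,dx$, which does not depend on $y$, and put $\|f\|_2=m(|f|^2)^{1/2}$. Then $m$ is a Radon measure on $Z$, and
$$m(f*g)=m(f)m(g),\qquad \|f^**f\|_\infty=(f^**f)(y,y)=\|f\|_2^2,\qquad \|f*g\|_2\le\|\rho(f)\|\,\|g\|_2. \tag{2.2}$$

For each compact $Q\subset X$, some $f\in\mathcal A$ equals $1$ on $Q\times Q$. So the operators $M(\phi)\rho(f)M(\psi)$ with $\phi,\psi\in C_c(X)$ include the rank-one operators with kernel $\phi(x)\psi(y)$. They therefore span a dense subspace of $\mathcal K(L^2(X))$.

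## 3. Proof of Theorem A

**Proposition 3.1.** *Let $K$ be a compact subgroup of a locally compact group $L$, and let $X=L/K$. Let $(\nu,V)$ be a local pair on $\mathcal H$, where $V$ is allowed to be degenerate. There is a unique $*$-homomorphism $\Pi:\mathcal K(L^2(X))\to\mathcal B(\mathcal H)$ such that*
$$\Pi\big(M(\phi)\rho(f)M(\psi)\big)=\nu(\phi)V(f)\nu(\psi)\qquad(\phi,\psi\in C_c(X),\ f\in\mathcal A). \tag{3.1}$$

This implies Theorem A. Indeed, if $V$ is nondegenerate then so is $\Pi$, and we may assume that $\mathcal H=\mathcal H_0\otimes L^2(X)$ and $\Pi(T)=1\otimes T$. By (3.1) we have $\nu(\phi)\Pi(T)=\Pi(M(\phi)T)$ for all compact $T$, so $\nu=1\otimes M$. Then (3.1) gives $V=1\otimes\rho$.

Uniqueness of $\Pi$ follows from the density noted in §2. For existence, we show that $V(f)$ has kernel $f(x,y)c(x,y)$ for a single operator-valued function $c$. We then prove the cocycle identity for $c$ by showing that an integral of squares vanishes.

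When $X$ is discrete, one simply takes $c(x,y)$ to be the operators in (MU) and $b(y)=\nu(\epsilon_y)$. Identities (3.7) and (3.8) below are then immediate from (S), and Step 5 alone proves (MU).

### The Riemannian case

Assume first that $X$ is a second countable Riemannian manifold on which $L$ acts by isometries. It may be disconnected or of dimension zero.

Let $d$ be the minimum of $1$ and the Riemannian distance, with $d=1$ between different components. Write $B_r(x)$ for the open ball and $v(r)=\mu(B_r(x))$. By homogeneity, closed balls of radius less than $1$ are compact, and $\mu$ is a multiple of Riemannian volume. Hence
$$\kappa:=\sup_{0<r<1/3}\ v(3r)/v(r/2)<\infty .$$

Fix a countable set $\mathcal A_0\subset\mathcal A$ such that each $f\in\mathcal A$ is a uniform limit of elements of $\mathcal A_0$ supported in one compact subset of $Z$. The ranges of $\nu$ and $V$ generate a separable $C^*$-algebra. By taking direct sums, we may therefore assume that $\mathcal H$ is separable.

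Let $E$ be the spectral measure of $\nu$. For open sets $U,U'\subset X$, locality gives
$$f|_{U\times U'}=0\quad\Longrightarrow\quad E(U)V(f)E(U')=0. \tag{3.2}$$

**Step 1: a norm estimate.** We show that
$$\|V(f)E(B_r(x))\|^2\le v(3r)\,\|f\|_2^2\qquad(0<r<1/3). \tag{3.3}$$

Let $U$ be open and relatively compact, let $\xi\in E(U)\mathcal H$, and choose $\chi\in\mathcal A$ equal to $1$ on $U\times U$. Writing $\chi h$ for the pointwise product, (3.2) gives
$$\langle V(h)\xi,\xi\rangle=\langle V(\chi h)\xi,\xi\rangle\qquad(h\in\mathcal A). \tag{3.4}$$
By continuity of $V$, we obtain $|\langle V(h)\xi,\xi\rangle|\le C_\xi\|h\|_\infty$ for all $h\in\mathcal A$.

Suppose $h=h^*$, and let $h^{(n)}$ be its $n$-th convolution power. By (2.2),
$$\|V(h)^n\xi\|^2\le C_\xi\|h^{(n)}\|_2^2\le C_\xi\|\rho(h)\|^{2n-2}\|h\|_2^2 .$$
So the spectral measure of $V(h)$ at $\xi$ is supported in $[-\|\rho(h)\|,\|\rho(h)\|]$. Such vectors $\xi$ are dense, and hence $\|V(h)\|\le\|\rho(h)\|$. By the $C^*$-identity, this holds for all $h\in\mathcal A$.

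Now take $U=B_r(x)$. Choose $\chi$ to be a function of $d$ with $0\le\chi\le1$, equal to $1$ for $d\le2r$ and to $0$ for $d\ge3r$. By (3.4), (2.1) and (2.2),
$$\|V(f)\xi\|^2\le\|\rho(\chi\cdot(f^**f))\|\,\|\xi\|^2\le v(3r)\|f\|_2^2\|\xi\|^2 .$$
This proves (3.3).

**Step 2: absolute continuity.** Let $Q\subset X$ be compact, and let $x_1,\dots,x_n$ be a maximal subset of $Q$ with mutual distances at least $r$. The balls $B_r(x_i)$ cover $Q$. The balls $B_{r/2}(x_i)$ are disjoint and lie in the $r$-neighbourhood $Q_r$ of $Q$. Taking adjoints in (3.3), we get
$$\|E(Q)V(f)^*\zeta\|^2\le n\,v(3r)\|f\|_2^2\|\zeta\|^2\le\kappa\,\mu(Q_r)\|f\|_2^2\|\zeta\|^2 .$$
Let $r\to0$. By regularity, the measure $\|E(\cdot)V(f)^*\zeta\|^2$ is at most $\kappa\|f\|_2^2\|\zeta\|^2\mu$.

Thus the ranges of all $V(f)$ lie in the absolutely continuous subspace for $E$, and $V$ vanishes on its orthogonal complement. We discard that complement, on which we can take $\Pi=0$.

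What remains of $\nu$ is a countable direct sum of multiplication representations on spaces $L^2(\mu_i)$ with $\mu_i\ll\mu$. It is therefore a subrepresentation of the multiplication representation on $L^2(X;\ell^2)$. Extend $V$ by zero to $L^2(X;\ell^2)$. The extended pair is local. By (3.1), a homomorphism $\Pi$ for the extended pair restricts to one for the original pair.

So we may assume that $\mathcal H=L^2(X;\ell^2)$ and that $\nu$ is multiplication. Our estimate and its dual now read
$$\|V(f)^*\zeta\|_{L^\infty}\le\kappa^{1/2}\|f\|_2\|\zeta\|_{L^2},\qquad \|V(f)\xi\|_{L^2}\le\kappa^{1/2}\|f\|_2\|\xi\|_{L^1}. \tag{3.5}$$

**Step 3: the kernel.** We construct a locally bounded, weakly measurable function $c:X\times X\to\mathcal B(\ell^2)$ such that, for $f\in\mathcal A$ and compactly supported $\xi\in\mathcal H$,
$$V(f)\xi(x)=\int f(x,y)c(x,y)\xi(y)\,dy. \tag{3.6}$$

Fix $u,w\in\ell^2$, and define $S_f$ on $L^2(X)$ by $\langle S_f\phi,\psi\rangle=\langle V(f)(\phi u),\psi w\rangle$. By (3.5), $S_f^*$ maps $L^2$ to $L^\infty$ with norm at most $a=\kappa^{1/2}\|f\|_2\|u\|\|w\|$. Let $(e_i)$ be an orthonormal basis of $L^2(X)$. Testing on finite linear combinations with coefficients in $\mathbb Q(i)$ gives $\sum_i|S_f^*e_i(y)|^2\le a^2$ almost everywhere.

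So $S_fM(1_Q)$ is Hilbert–Schmidt for each compact $Q$, and $S_f$ has a kernel $k_f$ with
$$\|k_f\|_{L^2(X\times Q)}\le(\kappa\mu(Q))^{1/2}\|u\|\|w\|\,\|f\|_2 .$$
Hence $f\mapsto k_f$ extends to a bounded linear map $J:L^2(Z,m)\to L^2(X\times Q)$.

By (3.2), $k_f$ vanishes almost everywhere off $q^{-1}(\operatorname{supp}f)$. If $h\in L^2(Z)$ vanishes off a compact set $F$, then $h$ is a limit of continuous functions supported in any given neighbourhood of $F$. So $Jh$ vanishes off $q^{-1}(F)$. By inner regularity, the same holds for Borel sets $F$. Applying this to $F$ and its complement gives
$$J(1_Fh)=(1_F\circ q)\,Jh\qquad(h\in L^2(Z)).$$
Thus $J$ intertwines multiplication by bounded Borel functions on $Z$. In particular,
$$g\,k_f=k_{fg}=f\,k_g\qquad(f,g\in\mathcal A).$$
Taking $g=1$ on larger and larger compact sets, we get a locally square-integrable function $c^{u,w}$ with $k_f=f\,c^{u,w}$ for all $f\in\mathcal A$. Up to null sets, it depends sesquilinearly on $(u,w)$.

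By (3.5),
$$|\langle V(g^**g)\xi,\eta\rangle|\le\kappa\|g\|_2^2\|\xi\|_{L^1}\|\eta\|_{L^1}.$$
Therefore $|(g^**g)\,c^{u,w}|\le\kappa\|g\|_2^2\|u\|\|w\|$ almost everywhere. For compact $Q$ we can choose $g\ge0$ with $g^**g\ge1$ on $Q\times Q$. So $|c^{u,w}|\le C_Q'\|u\|\|w\|$ almost everywhere on $Q\times Q$.

Let $u,w$ run through a countable dense $\mathbb Q(i)$-subspace of $\ell^2$. Outside one null set, the formula $\langle c(x,y)u,w\rangle=c^{u,w}(x,y)$ defines a bounded operator. Put $c=0$ on the null set. This proves (3.6).

Since $V$ is a $*$-homomorphism, comparison of kernels gives, for each $f,g\in\mathcal A$ and almost everywhere,
$$c(x,y)^*=c(y,x),\qquad \int f(x,y)g(y,z)\,c(x,y)c(y,z)\,dy=(f*g)(x,z)\,c(x,z). \tag{3.7}$$

**Step 4: the diagonal.** We show that for almost every $y$ there is an operator $b(y)$ with $0\le b(y)\le1$ such that
$$\int f(x,y)\,\|c(x,y)u\|^2\,dx=m(f)\,\langle b(y)u,u\rangle\qquad\text{for all }u\in\ell^2\text{ and all }0\le f\in\mathcal A. \tag{3.8}$$

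Define $T_f(y):\ell^2\to\mathcal H$ by $T_f(y)u=f(\cdot,y)c(\cdot,y)u$. It is locally bounded and strongly measurable in $y$. For almost every $y$, the following two statements hold for all $f\in\mathcal A_0$.

* By (3.7), $T_f(x)^*T_f(y)=(f^**f)(x,y)\,c(x,y)$ for almost every $x$.
* By the Lebesgue differentiation theorem, $y$ is a Lebesgue point of $x\mapsto T_f(x)w$ for every $w\in\ell^2$. Local boundedness reduces this to a countable dense set of vectors $w$.

Fix such a $y$, and put $c_r=v(r)^{-1}\int_{B_r(y)}c(x,y)\,dx$. Average the first identity over $x\in B_r(y)$. Since $(f^**f)(x,y)\to\|f\|_2^2$ as $x\to y$, we find that $\|f\|_2^2\,c_r\to T_f(y)^*T_f(y)$ weakly as $r\to0$. So $c_r$ has a weak limit $b(y)\ge0$, and
$$T_f(y)^*T_f(y)=\|f\|_2^2\,b(y).$$
By approximation this holds for all $f\in\mathcal A$. Applying it to the pointwise square root of $f\ge0$ gives (3.8).

By monotone convergence, (3.8) also holds for the indicator function of $\{d<r\}$. Hence
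$$\|b(y)u\|^2\le\liminf_{r\to0}\|c_ru\|^2\le\liminf_{r\to 0}\frac1{v(r)}\int_{B_r(y)}\|c(x,y)u\|^2dx=\langle b(y)u,u\rangle .$$
This forces $\|b(y)\|\le1$.

**Step 5: the cocycle identity.** Fix $0\le f\in\mathcal A$ and $u\in\ell^2$, and consider
$$I(z)=\iint f(x,y)f(y,z)\,\big\|c(x,y)c(y,z)u-c(x,z)u\big\|^2\,dx\,dy .$$
Put $R(z)=m(f)^2\langle b(z)u,u\rangle$. We expand the square and evaluate the terms for almost every $z$.

By (3.8) and (2.2),
$$\iint f(x,y)f(y,z)\|c(x,z)u\|^2\,dx\,dy=\int(f*f)(x,z)\|c(x,z)u\|^2dx=R(z).$$
For the cross term, integrate first in $y$ and use (3.7):
$$\iint f(x,y)f(y,z)\langle c(x,y)c(y,z)u,\,c(x,z)u\rangle\,dy\,dx=\int(f*f)(x,z)\|c(x,z)u\|^2dx=R(z).$$
For the remaining term, integrate first in $x$, and use (3.8) twice together with $b(y)\le1$:
$$\iint f(x,y)f(y,z)\|c(x,y)c(y,z)u\|^2\,dx\,dy\le m(f)\int f(y,z)\|c(y,z)u\|^2dy=R(z).$$
Thus $0\le I(z)\le R(z)-2R(z)+R(z)=0$.

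Let $u$ run through a basis, and let $f$ run through a sequence whose sets of positivity increase to $Z$. We conclude that
$$c(x,y)c(y,z)=c(x,z)\quad\text{for almost all }(x,y,z). \tag{3.9}$$

**Step 6: the homomorphism.** Identify $k\in C_c(X\times X)$ with its integral operator on $L^2(X)$, and put
$$\Pi(k)\xi(x)=\int k(x,y)c(x,y)\xi(y)\,dy .$$
By (3.7) and (3.9), $\Pi$ is a $*$-homomorphism on this dense subalgebra of $\mathcal K(L^2(X))$. If $k$ is self-adjoint and supported in $Q\times Q$, then so are its operator powers $k^n$, and
$$\|\Pi(k)\|^n=\|\Pi(k^n)\|\le C_Q'\|k^n\|_{HS}\le C_Q'\|k\|_{op}^{n-1}\|k\|_{HS}.$$
Taking $n$-th roots and using the $C^*$-identity shows that $\Pi$ is contractive. So it extends to $\mathcal K(L^2(X))$, and (3.6) gives (3.1).

### The general case

The image of $K$ in the totally disconnected group $L/L^0$ lies in a compact open subgroup. Let $L_1\supset K$ be the preimage of that subgroup. It is open and almost connected. By the Gleason–Yamabe theorem [11, §4.6], every identity neighbourhood of $L_1$ contains a compact normal subgroup $N$ of $L_1$ such that $L_1/N$ is a Lie group. These subgroups $N$ are closed under finite intersections.

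Consider pairs $\alpha=(L',N)$, with $N$ as above and $L'\supset L_1$ a $\sigma$-compact open subgroup of $L$. They form a directed set, with $L'$ increasing and $N$ decreasing.

Put $X_\alpha=L'/KN$. This is a countable disjoint union of translates of the manifold $L_1/KN$. That manifold has an $L_1$-invariant Riemannian metric, because its isotropy group is compact. Translating the metric shows that $(L',KN)$ falls under the Riemannian case. Give $X_\alpha$ the push-forward of $\mu|_{L'/K}$.

Viewing functions as functions on $L'$ and extending them by zero to $L$, we get inclusions
$$C_c(X_\alpha)\subset C_c(X),\qquad L^2(X_\alpha)\subset L^2(X),\qquad \mathcal A_\alpha:=C_c(KN\backslash L'/KN)\subset\mathcal A .$$
The last is an inclusion of $*$-algebras. We also get $\mathcal K_\alpha:=\mathcal K(L^2(X_\alpha))\subset\mathcal K(L^2(X))$. These inclusions respect the operators $M(\phi)\rho(f)M(\psi)$, as one sees from their kernels.

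The set $L'/K$ is open and closed in $X$. Let $p$ be the image of its indicator function under the extension of $\nu$ to $C_b(X)$. A kernel in $\mathcal A_\alpha$ vanishes when exactly one of its variables lies in $L'/K$. So, by locality, $p$ commutes with $V(\mathcal A_\alpha)$.

The restrictions of $\nu$ and $V$ therefore give a local pair for $(L',KN)$ on $p\mathcal H$, with $V$ possibly degenerate. The Riemannian case gives a $*$-homomorphism $\Pi_\alpha:\mathcal K_\alpha\to\mathcal B(\mathcal H)$ that satisfies (3.1) for $\phi,\psi\in C_c(X_\alpha)$ and $f\in\mathcal A_\alpha$. By uniqueness, the maps $\Pi_\alpha$ are compatible.

Every $\phi\in C_c(X)$ is the uniform limit of its right averages over the groups $N$. Every $f\in\mathcal A$ is the uniform limit of its two-sided averages. In both cases the supports eventually lie in a fixed compact set, and hence in some $L'$. So $\bigcup_\alpha\mathcal K_\alpha$ is dense in $\mathcal K(L^2(X))$, and the contractions $\Pi_\alpha$ extend to a $*$-homomorphism $\Pi$. Identity (3.1) follows from the continuity of $V$.

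This proves Proposition 3.1 and Theorem A. ∎

## 4. Imprimitivity

In this section $H$ is any closed subgroup of $G$, unless stated otherwise.

### Coactions

We use nondegenerate full coactions $\delta:B\to M(B\otimes C^*(G))$, as in [5] and [6, Appendix A]. Let $\lambda^G$, $r$ and $M^G$ be the left regular, right regular and multiplication representations on $L^2(G)$. We need the following standard facts.

* Put $j_B=(\mathrm{id}\otimes\lambda^G)\circ\delta$. The crossed product $B\rtimes_\delta G$ is the closed span of the elements $j_B(b)(1\otimes M^G(\phi))$, with $b\in B$ and $\phi\in C_0(G)$, in the multiplier algebra of $B\otimes\mathcal K(L^2(G))$. The dual action is $\hat\delta_t=\operatorname{Ad}(1\otimes r_t)$.
* This inclusion and $1\otimes r$ integrate to a surjection $\Phi:B\rtimes_\delta G\rtimes_{\hat\delta}G\to B\otimes\mathcal K(L^2(G))$. The coaction is *maximal* if $\Phi$ is an isomorphism. Dual coactions on full crossed products are maximal [5, Proposition 3.4].
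* The slices $(\mathrm{id}\otimes u)\delta(b)$, with $b\in B$ and $u$ in the Fourier algebra $A(G)$, span a dense subspace of $B$.

For a representation $\pi$ of $B$, put $\hat\pi=(\pi\otimes\lambda^G)\circ\delta$. By the last fact, $\hat\pi$ determines $\pi$.

For a representation $\nu$ of $C_0(X)$ on $\mathcal H$, define a representation $\tilde\nu$ on $\mathcal H\otimes L^2(G)=L^2(G;\mathcal H)$ by
$$(\tilde\nu(\phi)\xi)(s)=\nu(\mathrm{lt}_s\phi)\,\xi(s).$$

**Definition 4.1.** The pair $(\pi,\nu)$ is a *covariant representation of $(B,G/H,\delta)$* if the ranges of $\hat\pi$ and $\tilde\nu$ commute.

To compare this with earlier definitions, note that an operator $T\otimes\lambda^G_t$ commutes with the range of $\tilde\nu$ if and only if $T\nu(\phi)=\nu(\mathrm{lt}_t\phi)T$ for all $\phi$.

If $G$ is discrete, then $B$ is densely spanned by elements $b$ with $\delta(b)=b\otimes t$ for some $t\in G$. For these, $\hat\pi(b)=\pi(b)\otimes\lambda_t^G$. So covariance says that $\pi(b)\nu(\epsilon_{yH})=\nu(\epsilon_{tyH})\pi(b)$. This is the Echterhoff–Quigg condition [7] used in [1].

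If $\delta$ is the dual coaction on $A\rtimes_\alpha G$ and $\pi=\psi\times U$, then $\hat\pi=(\psi\otimes1)\times(U\otimes\lambda^G)$. So covariance says that $\psi$ commutes with $\nu$ and that $U_t\nu(\phi)U_t^*=\nu(\mathrm{lt}_t\phi)$. These pairs are exactly the representations of $(A\otimes C_0(G/H))\rtimes G$, the crossed product used in [2, 8].

### A criterion for regularity

Define a unitary $W$ on $L^2(X)\otimes L^2(G)$ by $(W\xi)(s)=\lambda_s\xi(s)$. It commutes with $\lambda(G)'\otimes1$ and with $1\otimes M^G(C_0(G))$. Direct calculation gives
$$W(M(\phi)\otimes1)W^*=\tilde M(\phi),\qquad W(1\otimes\lambda^G_t)W^*=\lambda_t\otimes\lambda^G_t,\qquad W^*(1\otimes r_t)W=\lambda_t\otimes r_t. \tag{4.1}$$

Let $\theta$ be a representation of $B$ on $\mathcal H_0$, and use leg numbering on $\mathcal H_0\otimes L^2(X)\otimes L^2(G)$. The second identity in (4.1) and the coaction identity give
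$$\widehat{\pi_\theta}(b)=W_{23}\,\hat\theta(b)_{13}\,W_{23}^*. \tag{4.2}$$
Together with the first identity in (4.1), this shows that regular pairs are covariant.

**Proposition 4.2.** *Let $\delta$ be maximal. Let $\mathcal R\subset\lambda(G)'$ be a self-adjoint set such that $\mathcal R\cup M(C_0(X))$ acts irreducibly on $L^2(X)$. Suppose that $(\pi,1\otimes M)$ is covariant on $\mathcal H_0\otimes L^2(X)$ and that $\pi(B)$ commutes with $1\otimes\mathcal R$. Then $\pi=\pi_\theta$ for a unique representation $\theta$ of $B$ on $\mathcal H_0$.*

*Proof.* By covariance and (4.1), the operator $W_{23}^*\hat\pi(b)W_{23}$ commutes with $M(\phi)_2$ for all $\phi\in C_0(X)$. It also commutes with $\mathcal R_2$, because both $\hat\pi(b)$ and $W_{23}$ do. By irreducibility,
$$W_{23}^*\,\hat\pi(b)\,W_{23}=\sigma(b)_{13}$$
for a representation $\sigma$ of $B$ on $\mathcal H_0\otimes L^2(G)$.

Now consider the representation $\operatorname{Ad}W_{23}^*\circ(\pi\otimes\mathrm{id})$ of $B\rtimes_\delta G$. Since $W$ commutes with $1\otimes M^G(C_0(G))$, this representation acts trivially on the second leg. Deleting that leg gives a representation $\Sigma$ of $B\rtimes_\delta G$ with
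$$\Sigma\big(j_B(b)(1\otimes M^G(\phi))\big)=\sigma(b)(1\otimes M^G(\phi)).$$

The operator $\hat\pi(b)$ commutes with $(r_t)_3$. By (4.1), $\sigma(b)_{13}$ commutes with $(\lambda_t)_2(r_t)_3$, and so $\sigma(b)$ commutes with $1\otimes r_t$. Hence $(\Sigma,1\otimes r)$ is covariant for $\hat\delta$. By maximality,
$$\Theta=(\Sigma\times(1\otimes r))\circ\Phi^{-1}$$
is a representation of $B\otimes\mathcal K(L^2(G))$. Its extension to multipliers satisfies
$$\Theta(j_B(b))=\sigma(b),\qquad\Theta(1\otimes M^G(\phi))=1\otimes M^G(\phi),\qquad\Theta(1\otimes r_t)=1\otimes r_t .$$

The products $M^G(\phi)r(z)$, with $z\in C^*(G)$, densely span $\mathcal K(L^2(G))$. So $\Theta(1\otimes k)=1\otimes k$ for all compact $k$. It follows that $\Theta=\theta\otimes\mathrm{id}$ for a representation $\theta$ of $B$ on $\mathcal H_0$, and hence $\sigma=\hat\theta$.

By (4.2) we have $\hat\pi=\widehat{\pi_\theta}$, so $\pi=\pi_\theta$. Identity (4.2) also shows that $\pi_\theta$ determines $\hat\theta$, and therefore $\theta$. ∎

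**Proof of Theorem B.** For a regular pair take $V=1\otimes\rho$. It commutes with $\pi_\theta(B)$ because $\rho(\mathcal A)\subset\lambda(G)'$.

Conversely, suppose $V$ is given. By Theorem A, we may assume that $(\nu,V)=(1\otimes M,1\otimes\rho)$. The pair $(M,\rho)$ is irreducible by §2, so Proposition 4.2 applies with $\mathcal R=\rho(\mathcal A)$ and gives $\pi=\pi_\theta$.

By irreducibility, a unitary intertwining the triples for $\theta$ and $\theta'$ has the form $U\otimes1$. The uniqueness in Proposition 4.2 then gives $\theta'=\operatorname{Ad}U\circ\theta$. ∎

**Proof of Corollary C.** Theorem 1 of [2] states, for every closed subgroup $H$, that the extension $\overline T$ exists if and only if the induced pair $(\pi,\nu)$ is equivalent to a regular pair for the dual coaction. That coaction is maximal, so Theorem B applies. ∎

**Corollary 4.3.** *Suppose that $G/H$ has an invariant probability measure $\mu$ and that $\delta$ is maximal. A covariant representation $(\pi,\nu)$ on $\mathcal H$ is equivalent to a regular one if and only if there is a projection $P\in\pi(B)'$ such that $\nu(C_0(X))P\mathcal H$ has dense span and*
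$$P\nu(\phi)P=\Big(\int\phi\,d\mu\Big)P\qquad(\phi\in C_0(X)).$$

*Proof.* Let $p\in\lambda(G)'$ be the projection of $L^2(X)$ onto the constants. For a regular pair take $P=1\otimes p$.

Conversely, given $P$, the map $\xi\otimes\phi\mapsto\nu(\phi)\xi$ extends to a unitary $P\mathcal H\otimes L^2(X)\to\mathcal H$. An approximate identity shows that it sends $\xi\otimes1$ to $\xi$. So it carries $(1\otimes M,1\otimes p)$ to $(\nu,P)$. The operators $M(\phi)pM(\psi)$ densely span $\mathcal K(L^2(X))$, so Proposition 4.2 applies with $\mathcal R=\{p\}$. ∎

## 5. Proof of Theorem D

**Part 1.** Let $G=\mathbb Z\rtimes\{\pm1\}$ and $H=\{\pm1\}$, so that $X=\mathbb Z$. The double cosets correspond to the self-adjoint kernels $D_n=1_{\{|x-y|=n\}}$ for $n\ge0$. They satisfy
$$D_1*D_1=D_2+2D_0,\qquad D_1*D_n=D_{n+1}+D_{n-1}\quad(n\ge2).$$
So $D_n=P_n(D_1)$ for a monic real polynomial $P_n$ of degree $n$, and $\mathcal A$ is the polynomial algebra $\mathbb C[D_1]$.

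Let $w:\mathbb Z\to\mathbb R$ be bounded and not identically zero, and put
$$(S\xi)(x)=\xi(x-1)+\xi(x+1)+w(x)\xi(x).$$
Then $V(D_n)=P_n(S)$ defines a unital $*$-representation of $\mathcal A$ on $\ell^2(\mathbb Z)$.

Suppose $|x-y|=n$. The $(x,y)$ entry of $S^j$ is $0$ for $j<n$, and it is $1$ for $j=n$. So $M(\epsilon_x)V(D_n)M(\epsilon_y)$ is the standard matrix unit $e_{xy}$, and $(M,V)$ satisfies (MU).

However, $M(\epsilon_x)V(D_1)M(\epsilon_x)=w(x)e_{xx}$ is nonzero for some $x$. So (S) fails, and the pair is not covariant.

**Part 2.** For Hecke pairs, nondegeneracy and irreducibility were shown in §2. Conversely, assume both properties.

Write $x\sim y$ if $f(x,y)\ne0$ for some $f\in\mathcal A$. Since $\mathcal A\neq0$, the kernels $f^**f$ show that $\sim$ is reflexive. The kernels $f^*$ show that it is symmetric, and the kernels $|f|*|g|$ show that it is transitive. Its classes are open, and multiplication by the indicator of a class commutes with $M$ and $\rho$. By irreducibility there is only one class.

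So for each $y$ there is $f\in\mathcal A$ with $f(o,y)\neq0$. The orbit $Hy$ then lies in the compact set $\operatorname{supp}f(o,\cdot)$.

The functions in $C_0(X)$ with relatively compact $H$-orbit form a $C^*$-subalgebra $\mathcal C$. For $f\in\mathcal A$, the map $y\mapsto f(\cdot,y)$ is norm continuous, and $\mathrm{lt}_hf(\cdot,y)=f(\cdot,hy)$. Hence every $f(\cdot,y)$ lies in $\mathcal C$. These functions have no common zero. By the Stone–Weierstrass theorem, it remains to show that they separate points.

By invariance, we may suppose that $f(go,\cdot)=f(o,\cdot)$ for all $f\in\mathcal A$, and we must show that $go=o$. Every function $\eta=\rho(f)\xi$ with $\xi\in C_c(X)$ then satisfies $\eta(sgo)=\eta(so)$ for all $s\in G$. These functions densely span $L^2(X)$. By Weil's integration formula, lifting functions from $X$ to $G$ is continuous from $L^2(X)$ to $L^2_{\mathrm{loc}}(G)$. So the same identity holds for all $\eta\in C_c(X)$, and $go=o$.

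**Part 3.** Let $G=SL_2(\mathbb Q)$ with the discrete topology, and let $H$ be the upper triangular subgroup. Take $B=C^*(G)$ with its dual coaction.

For a unitary character $\chi$ of $H$, the representation $\operatorname{Ind}_H^G\chi$ acts on $\ell^2(X)$ by monomial matrices, and $(\operatorname{Ind}_H^G\chi,M)$ is covariant. Suppose $T$ commutes with $\operatorname{Ind}_H^G\chi$. Then $|T_{xy}|$ is $G$-invariant. Since $G$ is doubly transitive on the infinite set $X=\mathbb P^1(\mathbb Q)$, and the columns of $T$ are square-summable, $T$ is diagonal. By transitivity it is scalar.

So all these covariant representations have the same $\nu=M$ and the same commutant $\mathbb C1$. For $\chi=1$ the pair is regular. Now let $\chi$ be the sign of the upper left entry. It does not extend to the perfect group $G$. By [2, Theorem 1], the corresponding pair is not equivalent to a regular one. ∎

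## 6. Proof of Corollary E

Take $G=\mathbb R^3\rtimes O(3)$ and $H=O(3)$. Then $\mathcal A$ consists of the kernels $f(|x-y|)$ with $f\in C_c[0,\infty)$. The radial Fourier transform
$$\hat f(s)=4\pi\int_0^\infty f(t)\,\frac{\sin ts}{s}\,t\,dt$$
is a $*$-homomorphism from $\mathcal A$ onto a dense subalgebra of $C_0[0,\infty)$. It satisfies $\|\hat f\|_\infty\le\|f\|_{L^1(\mathbb R^3)}$ and $\rho(f)=\hat f(\sqrt{-\Delta})$. Therefore
$$V(f)=\hat f(\sqrt\Lambda)=4\pi\int_0^\infty f(t)\,\frac{\sin t\sqrt\Lambda}{\sqrt\Lambda}\,t\,dt$$
is a continuous nondegenerate representation of $\mathcal A$. Put $\nu(\phi)=\int\phi\,dE$.

Suppose that $\phi(x)f(|x-y|)\psi(y)$ vanishes identically. For every $t>0$ with $f(t)\ne0$, the hypothesis applies to the open sets $U=\{\phi\ne0\}$ and $U'=\{\psi\ne0\}$. Integrating in $t$ gives $\nu(\phi)V(f)\nu(\psi)=0$. So $(\nu,V)$ is local.

By Theorem A, after a unitary change we have $\nu=1\otimes M$ and $\hat f(\sqrt\Lambda)=1\otimes\hat f(\sqrt{-\Delta})$ for all $f$. By density, this identity extends to all functions in $C_0[0,\infty)$. Applying it to $s\mapsto(1+s^2)^{-1}$ gives $\Lambda=1\otimes(-\Delta)$. ∎
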